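\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Knots Coloured by Arbitrary Groups]
{Surgery Presentations for Knots Coloured by Arbitrary Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A twist move on a knot whose group maps onto $G$ is a $\pm1$--surgery along an unknot in the kernel. We classify $G$--coloured knots and links up to twist moves for every group $G$. The complete invariant combines the colour of the longitude with a fundamental class in the third homology of $G$, and all of its values occur. We also find the least unknotting number in each equivalence class, and show that each class contains a fibred knot if and only if the commutator subgroup of $G$ is finitely generated. This extends, and in part corrects, results of Moskovich on metabelian groups of rank at most two, and answers several of his questions.
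\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preamble}

Fix a group $G$, and consider knots $K$ equipped with a surjection $\rho$ from the knot group onto $G$. A crossing change usually destroys $\rho$. Surgery along a $\pm1$--framed unknot in $\ker\rho$ preserves it. Such a surgery is called a \emph{twist move}, and the equivalence relation which it generates is called \emph{$\rho$--equivalence}. Once a \emph{base-knot} has been chosen in each class, every $G$--coloured knot has a surgery presentation in the complement of a base-knot. What are the classes, and how simple can the base-knots be?

Kricker and Moskovich \cite{KM} showed that there are $n$ classes for the dihedral group $D_{2n}$. Moskovich \cite{Mos11} went on to study certain metabelian groups $\C_m\ltimes A$ with $A$ of rank at most $2$, and showed that there are two classes for $A_4$. He asked about the remaining metacyclic groups, metabelian groups of higher rank, polycyclic groups, $S_4$ and $A_5$, and links. He also asked when base-knots can be chosen to have unknotting number one, or to be fibred \cite[Section 9]{Mos11}.

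This paper solves the classification problem for all groups. Let $t\in G$ be the colour of the meridian, and let $Z(t)$ be its centralizer. We show that the classes of based $G$--coloured knots form a group under connected sum, and we identify it with an explicit central extension
\begin{equation}\label{E:main}
0\longrightarrow \frac{H_3(G)}{\iota_*H_3(\gen t)}\longrightarrow \K(G,t)\longrightarrow
\ker\Bigl(Z(t)/\gen t\to H_2(G)\Bigr)\longrightarrow 1.
\end{equation}
Here $\iota$ is the inclusion of $\gen t$, and the map to $H_2(G)$ is the Pontryagin product with $t$. The $\rho$--equivalence classes are the orbits of $Z(t)$ on $\K(G,t)$ (Theorem \ref{T:knots}). Links are classified in the same way (Theorem \ref{T:links}).

The answers to the two questions on base-knots turn out not to depend on the class. The least unknotting number in any class is the least number of relations $[t,g^{-1}tg]=1$ which make $G$ abelian (Theorem \ref{T:unknot}). A class contains a fibred knot exactly when the commutator subgroup $G'$ is finitely generated (Theorem \ref{T:fibred}).

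For metabelian $G$ of any rank, the classes form the group $H_3(G)/H_3(\C_m)$ (Theorem \ref{T:metabelian}). If $A=\Z/n$ and $t$ acts by multiplication by $\xi$, their number is $\gcd(n,\xi+1)$. This agrees with \cite{KM}, but it contradicts lower bounds stated in \cite{Mos11}. Remark \ref{R:correction} explains the discrepancy. The groups $S_4$ and $A_5$ are worked out in Theorem \ref{T:rotation}.

\subsection{Technical Summary}

A colouring sends the boundary torus of a knot exterior to the $2$--cycle $[\lambda|t]-[t|\lambda]$ in the bar complex of $G$, where $\lambda$ is the colour of the longitude. It sends the exterior to a $3$--chain $c$ bounded by this cycle. Our invariant is the pair $(\lambda,c)$, with $c$ taken modulo boundaries. Such pairs form a group $\B(G,t)$.

We first allow framed knots in arbitrary closed $3$--manifolds, and show that $\B(G,t)$ classifies them up to surgery in $\ker\rho$. Keeping the boundary torus parametrized guarantees that every bordism we meet is a product along the boundary. A change of framing multiplies the invariant by a central element $\tau$, and $\K(G,t)$ is the quotient $\B(G,t)/\gen\tau$. If $t$ has finite order $k$, then $k$ changes of framing restore $\lambda$ but alter $c$ by a generator of $H_3(\gen t)$. This accounts for the denominator in \eqref{E:main}.

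The results on base-knots come from one principle. A surgery link which simplifies a knot can be isotoped into $\ker\rho$, provided that it may be slid across enough discs.

\subsection{Comparison with the literature}

The problem originates in \cite{Mos06}. The passage from bordism to surgery and then, by Kirby's theorem, to twist moves is due to Cochran, Gerges and Orr \cite{CGO} and to Litherland and Wallace \cite{LW}. The latter obtained an upper bound of $2n$ for $D_{2n}$. In \cite[Section 4]{Mos11} the same method gives the upper bound $|H_3(A)|$, and an equivariant refinement is suggested. We follow this route. What we add is an invariant for which it gives an exact answer, with no hypothesis on the group or on the longitude. We do not use Seifert matrices, and we do not study the auxiliary relations which \cite{Mos11} defines through tube equivalence.

The possible colours of longitudes were determined by Johnson and Livingston \cite{JL} for knots and by Kurlin and Lines \cite{KL} for links; see also \cite{Eis}. The right-hand term of \eqref{E:main} comes from their work, and so does our argument that every value of the invariant occurs in $S^3$. Relative fundamental classes of knot group representations are familiar (see \textit{e.g.} \cite{Nos}). For trivially coloured longitudes, Kjuchukova and Orr \cite{KO} recently used a related class in $\pi_3(BG\cup_tD^2)$ to solve a different problem, that of extending a colouring over the exterior of a surface in $B^4$.

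The lower bound in Theorem \ref{T:unknot} is essentially the algebraic Casson--Whitney number of Joseph, Klug, Ruppik and Schwartz \cite{JKRS}. The new assertion is that it is attained in every class. The proof of Theorem \ref{T:fibred} uses stabilization by trivially coloured handles, as in \cite{Liv,DT}, and a theorem of Lyon \cite{Lyo}, whose construction was used to place surgery links on fibres in \cite{AO}.

\subsection{Contents of this paper}

Section \ref{S:prelim} fixes conventions. Section \ref{S:invariant} constructs the invariant, and Section \ref{S:classify} proves that it is complete. Section \ref{S:base} concerns base-knots. Sections \ref{S:metabelian} and \ref{S:rotation} contain the calculations, and Section \ref{S:questions} lists what remains open.

\section{Preliminaries}\label{S:prelim}

Manifolds are smooth and oriented, diffeomorphisms preserve orientation, and surgery means integral surgery. Homology has integer coefficients unless others are shown. We write $a^z=z^{-1}az$ and $I=[0,1]$. We use the standard fact that the map from oriented bordism $\Omega_j(BG)$ to $H_j(G)$ is an isomorphism for $j\le3$ \cite{CF}. For handle theory see \cite{GS}, and for group homology see \cite{Bro}.

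\subsection{$G$--coloured knots and links}

Let $G$ be a finitely generated group, normally generated by $\mathbf t=(t_1,\dots,t_s)$ with $s\geq 1$. A \emph{$G$--coloured link} is an ordered oriented $s$--component link $K\subset S^3$, with exterior $E(K)$, together with a surjection $\rho\co\pi_1E(K)\to G$ which sends the $i$th meridian to a conjugate of $t_i$. Every quotient of a link group arises in this way. For knots we write $t=t_1$. Coloured links are taken up to ambient isotopy and up to conjugation of $\rho$, which for knots is the convention of \cite[Section 2.2]{Mos11}. The \emph{colour} of a loop is its image under $\rho$.

\subsection{Coloured exteriors}

Let $T=\mathbb R^2/\Z^2$, based at the origin. Denote its coordinate circles by $\ell$ and $\mu$, and orient it by $(\ell,\mu)$.

\begin{defn}
A \emph{coloured exterior} $(E,\rho)$ consists of:
\begin{itemize}
\item a compact connected $3$--manifold $E$ whose oriented boundary is identified with $s$ copies $T_1,\dots,T_s$ of $T$;
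\item a homomorphism $\rho$ to $G$ from the fundamental groupoid of $E$ on the $s$ basepoints, such that $\rho(\mu_i)=t_i$ and $\rho(\pi_1E)=G$.
\end{itemize}
We write $\lambda_i=\rho(\ell_i)\in Z(t_i)$.
\end{defn}

Equivalently, $\rho$ is a homotopy class of maps $E\to BG$ sending basepoints to the basepoint. Dehn filling along the curves $\mu_i$ turns $E$ into the exterior of a framed link in a closed $3$--manifold.

A \emph{based} coloured link is a link in $S^3$ with a basepoint on each boundary torus of its exterior and a groupoid homomorphism $\rho$ as above. A choice of framing makes it into a coloured exterior. Every coloured link can be based. Two ways to do so differ by replacing $\rho(\gamma)$ with $z_i^{-1}\rho(\gamma)z_j$ for each path $\gamma$ from the $i$th basepoint to the $j$th, where $z_i\in Z(t_i)$. We call this \emph{rebasing}.

\subsection{The equivalence relations}\label{SS:relations}

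A framed link $L\subset\Int E$ \emph{lies in $\ker\rho$} if each of its components has trivial colour. Then $\rho$ extends over the trace of the surgery along $L$, and makes the surgered manifold $E_L$ into a coloured exterior. Any coloured exterior diffeomorphic to $E_L$, respecting boundary parametrizations and colourings, is \emph{surgery equivalent} to $(E,\rho)$. This relation is symmetric because the dual link lies in the kernel. It is transitive because a second link can be isotoped off the surgery tori of the first.

A \emph{twist move} on a coloured link in $S^3$ is surgery along a $\pm1$--framed unknot in $\ker\rho$. Twist moves generate \emph{$\rho$--equivalence}, both for based and for unbased links. They commute with rebasing, so the unbased classes are the orbits of $\prod_iZ(t_i)$ on the based classes.

For a knot, a twist move is a \emph{null-twist} if the unknot has linking number zero with $K$. Null-twists generate \emph{$\hat\rho$--equivalence}. Set
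\[
\tilde G=\{(g,k)\in G\times\Z\mid g\in t^kG'\},\qquad \tilde t=(t,1).
\]
Pairing $\rho$ with the linking number identifies $G$--coloured knots with $\tilde G$--coloured knots, and null-twists with twist moves for $\tilde G$. So a classification up to $\rho$--equivalence for all groups contains one up to $\hat\rho$--equivalence. Note that $\tilde G/\tilde G'\cong\Z$, and that the projection $\tilde G\to G$ has central kernel and maps $\tilde G'$ isomorphically onto $G'$.

\section{The coloured fundamental class}\label{S:invariant}

\subsection{The group $\B(G,t)$}

Let $C_*(G)$ be the normalized bar complex with trivial integer coefficients. For $\lambda\in Z(t)$, the chain
\[
\theta_t(\lambda)=[\lambda|t]-[t|\lambda]
\]
is a cycle which represents the Pontryagin product of $\lambda$ and $t$.

\begin{defn}
Let $\B(G,\mathbf t)$ be the set of tuples $(\lambda_1,\dots,\lambda_s,c)$, with $\lambda_i\in Z(t_i)$ and $c\in C_3(G)/\partial C_4(G)$, such that $\partial c=\sum_i\theta_{t_i}(\lambda_i)$.
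\end{defn}

We use two kinds of operations on this set. Each alters only $\lambda_i$ and $c$:
\begin{align}
R_i&\co(\lambda_i,c)\mapsto\bigl(\lambda_it_i,\ c-[t_i|\lambda_i|t_i]\bigr),\label{E:R}\\
C_{i,z}&\co(\lambda_i,c)\mapsto\bigl(\lambda_i^z,\ c+h_z\theta_{t_i}(\lambda_i)\bigr),\qquad z\in Z(t_i).\label{E:C}
\end{align}
Here $h_z[a|b]=[z|a^z|b^z]-[a|z|b^z]+[a|b|z]$ is the usual chain homotopy from the identity to conjugation by $z$. The operation $R_i$ is a well-defined bijection, because $\partial[t|\lambda|t]=\theta_t(\lambda)-\theta_t(\lambda t)$.

Now let $s=1$. The shuffle product with $t$,
\[
P[g_1|\cdots|g_k]=\sum_{j=0}^k(-1)^{j+1}[g_1|\cdots|g_j|t|g_{j+1}|\cdots|g_k],
\]
satisfies $\partial P=-P\partial$ on $C_*(Z(t))$, and $P[\lambda]=\theta_t(\lambda)$. Define
\begin{equation}\label{E:product}
(\lambda,c)(\lambda',c')=\bigl(\lambda\lambda',\ c+c'+P[\lambda|\lambda']\bigr),\qquad \tau=(t,0).
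\end{equation}
This construction is functorial in the pair $(G,t)$.

\begin{prop}\label{P:group}
Formula \eqref{E:product} makes $\B(G,t)$ into a group in which $\tau$ is central, and $R_1$ is multiplication by $\tau$. The quotient
\[
\K(G,t)=\B(G,t)/\gen\tau
\]
fits into the central extension \eqref{E:main}.
\end{prop}

\begin{proof}
We have $\partial P[\lambda|\lambda']=\theta_t(\lambda\lambda')-\theta_t(\lambda)-\theta_t(\lambda')$. So the product lies in $\B(G,t)$, and $\lambda\mapsto[\theta_t(\lambda)]$ is a homomorphism $Z(t)\to H_2(G)$. The two bracketings of a triple product differ by $P\partial[\lambda|\lambda'|\lambda'']$, which is a boundary. The identity is $(1,0)$, and the inverse of $(\lambda,c)$ is $(\lambda^{-1},-c-P[\lambda|\lambda^{-1}])$. The elements $(1,c)$ form a central copy of $H_3(G)$, and
\begin{equation}\label{E:Bseq}
0\to H_3(G)\to\B(G,t)\to Z(t)\to H_2(G)
\end{equation}
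is exact by definition.

Since $P[\lambda|t]=P[t|\lambda]=-[t|\lambda|t]$, the element $\tau$ is central and acts as $R_1$. The subgroup $\gen\tau$ maps onto $\gen t$. If $t$ has infinite order, then $\gen\tau\cap H_3(G)$ and $H_3(\gen t)$ are both trivial. If $t$ has order $k$, then $\gen\tau\cap H_3(G)$ is generated by
\[
\tau^k=\Bigl(1,\ -\sum_{j=1}^{k-1}[t|t^j|t]\Bigr),
\]
and this sum is the standard generating cycle of $H_3(\Z/k)$. Dividing \eqref{E:Bseq} by $\gen\tau$ gives \eqref{E:main}.
\end{proof}

\subsection{The class of a coloured exterior}

For a coloured exterior $(E,\rho)$, let $S_*(E)$ be the complex spanned by the singular simplices whose vertices are all basepoints. It computes $H_*(E)$. Reading the colours of consecutive edges defines a chain map
\[
\rho_\#\co S_*(E)\to C_*(G),\qquad\sigma\mapsto[\rho(\sigma_{01})|\rho(\sigma_{12})|\cdots],
\]
which induces the same map on homology as $E\to BG$.

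Cutting the unit square along its diagonal gives a fundamental cycle $\Theta_i$ of $T_i$, the difference of two triangles, with $\rho_\#\Theta_i=\theta_{t_i}(\lambda_i)$. Choose $e\in S_3(E)$ with $\partial e=\sum_i\Theta_i$. This is a relative fundamental cycle, and it is unique modulo boundaries because $H_3(E)=0$.

\begin{defn}
The \emph{coloured fundamental class} of $(E,\rho)$ is
\[
\beta(E,\rho)=(\lambda_1,\dots,\lambda_s,\rho_\#e)\in\B(G,\mathbf t).
\]
For a based coloured link in $S^3$, define $\beta(K,\rho)$ using the zero framing.
\end{defn}

Neither the definition nor the next lemma uses the surjectivity of $\rho$.

\begin{lem}\label{L:beta}\hfill
\begin{enumerate}
\item Suppose that $\beta(E_j,\rho_j)=(\lambda_1,\dots,\lambda_s,c_j)$ for $j=0,1$. Then $c_1-c_0$ is the class in $H_3(G)$ of the closed manifold $E_1\cup_\partial-E_0$.
\item Surgery in $\ker\rho$ preserves $\beta$.
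\item Replacing $\ell_i$ by $\ell_i\mu_i$ changes $\beta$ by $R_i$. A reparametrization of $T_i$ which preserves the classes of $\ell_i$ and $\mu_i$ does not change $\beta$.
\item Rebasing by $z\in Z(t_i)$ at the $i$th basepoint changes $\beta$ by $C_{i,z}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The colourings agree on the boundary, so they glue, and $e_1-e_0$ is a fundamental cycle of the closed manifold.

(2) The trace of the surgery is a null-bordism of $E_L\cup_\partial-E$ over $BG$. Apply (1).

(3) The new fundamental cycle of $T_i$ is $\Theta_i+\partial w$ for some $w\in S_3(T_i)$, and we may replace $e$ by $e+w$. The image of $w$ in $C_3(\pi_1T_i)$ has the same boundary as $-[\mu_i|\ell_i|\mu_i]$ in the first case, and is a cycle in the second. Both claims follow from $H_3(\Z^2)=0$.

(4) Let $\rho'$ be the rebased colouring. For a simplex $\sigma$, put $y_j=z$ if its $j$th vertex is the $i$th basepoint, and $y_j=1$ otherwise. The prism operator
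\[
h\sigma=\sum_j(-1)^j[\rho(\sigma_{01})|\cdots|\rho(\sigma_{j-1,j})|y_j|\rho'(\sigma_{j,j+1})|\cdots]
\]
satisfies $\partial h+h\partial=\rho'_\#-\rho_\#$. So modulo boundaries, $\rho'_\#e-\rho_\#e=h\partial e=h_z\theta_{t_i}(\lambda_i)$.
\end{proof}

Regard based knots as long knots. The group $\pi$ of $K_1\#K_2$ is the amalgam of the groups of $K_1$ and $K_2$ over the meridian, and its longitude is the product of their longitudes. So based colourings $\rho_1$ and $\rho_2$ combine to a colouring $\rho$ of the connected sum.

\begin{lem}\label{L:sum}
$\beta(K_1\#K_2,\rho)=\beta(K_1,\rho_1)\,\beta(K_2,\rho_2)$.
\end{lem}

\begin{proof}
By functoriality it suffices to check this in $\B(\pi,\mu)$, with $\rho$ the identity and $\rho_1,\rho_2$ the inclusions. Knot exteriors are aspherical, so $H_3(\pi)=0$. By \eqref{E:Bseq}, an element of $\B(\pi,\mu)$ is therefore determined by its first coordinate. The first coordinates of the two sides agree.
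\end{proof}

\section{An algebraic characterization of $\rho$--equivalence}\label{S:classify}

\subsection{Result statement}

Conjugation by an element of $Z(t)$ is an automorphism of the pair $(G,t)$. Hence $Z(t)$ acts on $\K(G,t)$. It acts trivially on the image of $H_3(G)$.

\begin{thm}\label{T:knots}
Let $G$ be any finitely generated group which is normally generated by $t$. Then $\beta$ induces an isomorphism from the $\rho$--equivalence classes of based $G$--coloured knots, under connected sum, onto $\K(G,t)$. It induces a bijection from the $\rho$--equivalence classes of $G$--coloured knots onto the set of $Z(t)$--orbits in $\K(G,t)$.

In particular, if $Z(t)/\gen t\to H_2(G)$ is injective, then the $\rho$--equivalence classes form the group $H_3(G)/\iota_*H_3(\gen t)$.
\end{thm}

\begin{thm}\label{T:links}
Let $G$ be any finitely generated group which is normally generated by $t_1,\dots,t_s$. Then $\beta$ induces a bijection from the $\rho$--equivalence classes of based $G$--coloured links onto the quotient of $\B(G,\mathbf t)$ by the operations \eqref{E:R}. For unbased links it induces a bijection onto the quotient by the operations \eqref{E:R} and \eqref{E:C}.
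\end{thm}

\subsection{Relative bordism}

The handle trading in the next proof follows \cite{CGO,LW}.

\begin{prop}\label{P:bordism}
The map $\beta$ is a bijection from the surgery equivalence classes of coloured exteriors onto $\B(G,\mathbf t)$.
\end{prop}

\begin{proof}
The map is well-defined by Lemma \ref{L:beta}(2).

\emph{Surjectivity.} Given $(\lambda_1,\dots,\lambda_s,c)$, map $T_i$ to $BG$ by $\ell_i\mapsto\lambda_i$ and $\mu_i\mapsto t_i$. The union of these tori is null-homologous, so it bounds a compact $3$--manifold $E$ over $BG$. Make $E$ connected by connected sums. Then make the colouring surjective by summing with finitely many copies of $S^1\times S^2$. The class of the result is $(\lambda_1,\dots,\lambda_s,c')$ for some $c'$. Represent $c-c'\in H_3(G)$ by a closed connected manifold $Y$ over $BG$. By Lemma \ref{L:beta}(1), $E\#Y$ has the required class.

\emph{Injectivity.} Suppose that $\beta(E_0,\rho_0)=\beta(E_1,\rho_1)$. Choose maps $E_j\to BG$ which induce the colourings and agree on the boundary. By Lemma \ref{L:beta}(1), there is a compact connected $4$--manifold $W$ with
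\[
\partial W=-E_0\cup(\partial E_0\times I)\cup E_1,
\]
and a map $f\co W\to BG$ which extends the chosen maps and is independent of the $I$--coordinate on $\partial E_0\times I$. Build $W$ from $E_0\times I$ by attaching $1$--, $2$-- and $3$--handles, in this order. Let $E_0^+$ be the level just above the $1$--handles, and $E_1^+$ the level just below the $3$--handles. Each $E_j^+$ is a connected sum of $E_j$ with copies of $S^1\times S^2$, and $f$ makes it a coloured exterior. The attaching circles of the $2$--handles are null-homotopic in $W$, so $E_0^+$ is surgery equivalent to $E_1^+$.

For each $1$--handle, choose a circle in $E_0^+$ which runs once over that handle and is closed up by an arc in $E_0$. Because $\rho_0$ is onto, we can choose the arc so that the circle has trivial colour. We may take these circles to be embedded and disjoint. Attach $2$--handles along them, with any framings, to the union of $E_0\times I$ and the $1$--handles. The map to $BG$ extends over the new handles. They cancel the $1$--handles, so the resulting bordism is $E_0\times I$, and its upper end is $(E_0,\rho_0)$. Thus $E_0^+$ is surgery equivalent to $E_0$. Turning $W$ upside down shows that $E_1^+$ is surgery equivalent to $E_1$.
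\end{proof}

\subsection{From surgery to twist moves}

Kirby's theorem \cite{Kir} states that framed links in $S^3$ with diffeomorphic surgeries are related by isotopies, handle slides, and insertions and deletions of split $\pm1$--framed unknots. We apply it as in \cite{LW}.

\begin{lem}\label{L:kirby}
Let $(K,\rho)$ be a based coloured link in $S^3$, and let $L$ be a framed link in $\ker\rho$ with $S^3_L\cong S^3$. The based coloured link which results from surgery along $L$ is $\rho$--equivalent to $(K,\rho)$.
\end{lem}

\begin{proof}
Choose a sequence of Kirby moves from $L$ to the empty link, ignoring $K$. We perform each move on the triple $(K,\rho,L)$, so that $L$ stays in $\ker\rho$ and the result of the surgery is unchanged.

An isotopy of $L$ extends to an ambient isotopy, which carries $(K,\rho)$ with it. A new unknot can be inserted in a ball which misses $K$. The band and the parallel curve of a handle slide can be made to miss $K$. The slide then takes place in $E(K)$, so it changes neither the trace of the surgery on $E(K)$ nor the colouring of the trace.

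Finally, let $U$ be a $\pm1$--framed component which bounds a disc missing $L-U$. This disc may meet $K$. Instead of deleting $U$, perform the surgery along it. This is a twist move on $(K,\rho)$. It is supported near the disc, so the framed link $L-U$ is unaffected.

At the end $L$ is empty, and $(K,\rho)$ has changed only by isotopies and twist moves. Since every diffeomorphism of $S^3$ is isotopic to the identity, the lemma follows.
\end{proof}

\subsection{Moving a link into the kernel}

The next lemma abstracts an argument of Johnson and Livingston \cite{JL}; see also \cite[Lemma 3.9]{KL}.

\begin{lem}\label{L:move}
Let $N$ be a compact connected $3$--dimensional submanifold of a $3$--manifold $M$, and let $\rho\co\pi_1N\to\Gamma$ be a surjection. Let $\delta_1,\dots,\delta_k\subset\partial N$ be curves which bound embedded discs in $M$ whose interiors miss $N$. Let $L\subset\Int N$ be a framed link, all of whose colours lie in the normal closure of $\rho(\delta_1),\dots,\rho(\delta_k)$ in $\Gamma$. Then $L$ is isotopic in $M$ to a framed link in $\Int N$ which lies in $\ker\rho$.
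\end{lem}

\begin{proof}
Extend the disc bounded by $\delta_j$ across a collar of $\partial N$ which misses $L$. Join a component of $L$ to the boundary of the extended disc by a band in $\Int N$ which is otherwise disjoint from $L$ and from the disc. The band sum is isotopic to $L$ in $M$, and we give it the framing carried along by the isotopy. The core of the band may be chosen in any homotopy class, and a half twist in the band reverses the direction in which $\delta_j$ is traversed. So we can multiply the colour of one component by any conjugate of $\rho(\delta_j)^{\pm1}$, leaving the other components alone. Finitely many such steps, with successively thinner collars, make all colours trivial.
\end{proof}

\subsection{Proof of Theorems \ref{T:knots} and \ref{T:links}}

\begin{proof}[Proof of Theorem \ref{T:links}]
Consider based links first. A twist move is a surgery in $\ker\rho$ followed by a return to the zero framing. By Lemma \ref{L:beta}(2) and (3), it preserves $\beta$ modulo the operations $R_i$.

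Conversely, suppose that the classes of $(K_0,\rho_0)$ and $(K_1,\rho_1)$ agree modulo these operations. By Lemma \ref{L:beta}(3), we can frame the links so that the classes of their exteriors are equal. Proposition \ref{P:bordism} gives a framed link $L$ in $\ker\rho_0$ and a diffeomorphism $E(K_0)_L\cong E(K_1)$ which respects boundary parametrizations and colourings. Filling along the meridians shows that $S^3_L\cong S^3$, and that the surgery turns $(K_0,\rho_0)$ into $(K_1,\rho_1)$. The two links are $\rho$--equivalent by Lemma \ref{L:kirby}.

Any element of $\B(G,\mathbf t)$ is the class of a coloured exterior $(E,\rho)$, by Proposition \ref{P:bordism}. Let $M$ be the closed manifold obtained by filling along the $\mu_i$. By the Lickorish--Wallace theorem, surgery along some framed link $L\subset M$ gives $S^3$, and we may take $L\subset\Int E$. The $\mu_i$ bound discs outside $E$, and their colours normally generate $G$. So by Lemma \ref{L:move} we may take $L$ in $\ker\rho$. Then $E_L$ is the exterior of a framed based coloured link in $S^3$ with the given class.

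The unbased statement follows by Lemma \ref{L:beta}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:knots}]
Theorem \ref{T:links} and Proposition \ref{P:group} give a bijection from the based classes onto $\K(G,t)$. It is multiplicative by Lemma \ref{L:sum}. Rebasing a knot composes $\rho$ with conjugation by an element of $Z(t)$, and so it acts on $\beta$ by the induced automorphism. The last assertion follows from \eqref{E:main}.
\end{proof}

\begin{example}
Let $G=S_n$ with $n\ge6$, and let $t$ be a transposition. Then $Z(t)/\gen t\cong S_{n-2}$, and the kernel of its map to the abelian group $H_2(G)$ contains $A_{n-2}$. So $\K(G,t)$ is not commutative, and the based and unbased classifications differ.
\end{example}

\section{Base-knots}\label{S:base}

From now on $s=1$.

\subsection{Result statement}

Let $u(G,t)$ be the least $k$ for which $G'$ is the normal closure in $G$ of $k$ commutators $[t,t^{g_1}],\dots,[t,t^{g_k}]$. It is finite, because $G$ is generated by finitely many conjugates of $t$.

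\begin{thm}\label{T:unknot}
Every $G$--coloured knot has unknotting number at least $u(G,t)$, and is related by null-twists to a knot whose unknotting number equals $u(G,t)$.
\end{thm}

So a nonabelian group has a complete set of base-knots of unknotting number one if and only if a single relation $[t,t^g]=1$ makes it abelian.

\begin{thm}\label{T:fibred}
If $G'$ is finitely generated, then every $G$--coloured knot is related by null-twists to a fibred knot. Otherwise no $G$--coloured knot is fibred.
\end{thm}

By Section \ref{SS:relations}, passing from $(G,t)$ to $(\tilde G,\tilde t)$ changes neither $G'$ nor $u(G,t)$. In both proofs we may therefore assume that $G/G'\cong\Z$, so that every twist move is a null-twist.

\subsection{Proof of Theorem \ref{T:unknot}}

Let $B_1,\dots,B_k$ be disjoint balls, each of which meets $K$ in a one-crossing tangle. Let $K'$ be the uncoloured knot obtained by changing these $k$ crossings. Let $N$ be the exterior of $K\cup B_1\cup\dots\cup B_k$. Both $E(K)$ and $E(K')$ are obtained from $N$ by attaching one $2$--handle inside each ball, whose core is the disc separating the two strands. In particular, $\rho$ induces a surjection $\pi_1N\to G$. Let $\delta_1,\dots,\delta_k$ be the attaching curves for $E(K')$, and let $R$ be the normal closure of their colours.

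The group $\pi_1(B_j-K)$ is free on two meridians $x_j,y_j$. Gluing the tangle in $B_j$ to the changed tangle along their common boundary gives a Hopf link. So killing $\delta_j$ in $\pi_1(B_j-K)$ gives $\Z^2$, which means that $\delta_j$ and $[x_j,y_j]$ have the same normal closure there. Hence $R$ is the normal closure of the $k$ elements $[\rho(x_j),\rho(y_j)]$. Each of these is conjugate to an element of the form $[t,t^g]$.

If $K'$ is the unknot, then $G/R$ is a quotient of $\pi_1E(K')\cong\Z$. So $R=G'$ and $k\ge u(G,t)$. This proves the lower bound.

Now let $k=u(G,t)$, and choose $g_1,\dots,g_k$ as in its definition. Since $\rho$ is onto, there are disjoint arcs with endpoints on $K$ such that the meridians at the two ends of the $j$th arc, based along that arc, have colours simultaneously conjugate to $t$ and $t^{g_j}$. Take $B_j$ to be a regular neighbourhood of the $j$th arc, viewed as a crossing in which the arc is vertical. Then $R=G'$.

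Choose crossing circles for a set of crossing changes which unties $K'$. They form a $\pm1$--framed unlink $L\subset E(K')$, which we isotope off the $2$--handles and into $N$. Each component has linking number zero with $K'$. It also has linking number zero with $K$, because the difference of $K$ and $K'$ is a cycle contained in the balls. So the colours of $L$ lie in $G'=R$. By Lemma \ref{L:move}, an isotopy in $E(K')$ moves $L$ to a link in $N$ which lies in $\ker\rho$.

Surgery along this link still yields $S^3$, and still turns $K'$ into the unknot. By Lemma \ref{L:kirby}, it turns $(K,\rho)$ into a $\rho$--equivalent knot. The surgery does not touch the balls $B_j$, so the new knot is untied by $k$ crossing changes.\qed

\subsection{Placing a link on a fibre}

Lyon's theorem \cite{Lyo}, in the form quoted in \cite{Rud}, implies that every compact oriented surface in $S^3$ without closed components is a subsurface of the fibre surface of a fibred link. Plumbing a Hopf band onto a fibre surface gives a fibre surface \cite{Sta}, so the link may be taken to be a knot.

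\begin{lem}\label{L:page}
Let $S$ be a compact connected surface with one boundary component in a closed $3$--manifold, let $N$ be a regular neighbourhood of $S$, and let $L\subset\Int N$ be a framed link. There is a fibre surface $\Sigma$ of a knot in $S^3$, and a boundary connected sum $S\natural\Sigma$ formed inside a ball in $N$, such that $L$ is isotopic in $N$ to a link on $S\natural\Sigma$ with the surface framing.
\end{lem}

\begin{proof}
Choose a ball $B\subset\Int N$ which meets $S$ exactly in an arc $\alpha\subset\partial S\cap\partial B$. View $S$ as a collar of $\alpha$ with bands attached. Then $N$ is a thickening of $B$ with one $1$--handle for each band. So we can isotope $L$ until its part outside $B$ consists of disjoint arcs in $S$ with endpoints on $\alpha$, with at least one arc from each component.

Thicken $L$ to oriented annuli which represent its framing. After pushing twists into $B$, the parts of the annuli outside $B$ are oriented subsurfaces of $S$. Their parts inside $B$, together with a thin strip which prolongs $S$ across $\alpha$, form a connected oriented surface $Q\subset B$ with $Q\cap\partial B=\alpha$. Attach further bands to $Q$ in $B$, away from $\alpha$, to make $\partial Q$ connected.

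Regard $B$ as a ball in $S^3$. By Lyon's theorem, $Q$ lies in the interior of the fibre surface $\Sigma$ of a knot. As $\partial Q$ is connected, so is $\Sigma-Q$. Hence some strip in $\Sigma-\Int Q$ runs from $\alpha$ to $\partial\Sigma$. Removing this strip changes $\Sigma$ by an isotopy, and arranges that $\alpha\subset\partial\Sigma$. The ball $S^3-\Int B$ meets $Q$ only in $\alpha$. An isotopy fixing $Q$ shrinks it to a thin ball along $\alpha$ which meets $\Sigma$ only in $\alpha$. So we may assume that $Q\subset\Sigma\subset B$ and $\Sigma\cap\partial B=\alpha$. Now $S\cup\Sigma$ is a boundary connected sum, and it contains the annuli.
\end{proof}

\subsection{Proof of Theorem \ref{T:fibred}}

The commutator subgroup of the group of a fibred knot is finitely generated, and a colouring maps it onto $G'$. This proves the second assertion. For the first, let $G'$ be finitely generated. By Theorem \ref{T:knots}, it suffices to construct a fibred coloured knot in $S^3$ whose class equals $\beta(K,\rho)$ modulo $\tau$.

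\subsubsection{Step 1: Fibre the exterior}

Let $F\subset E(K)$ be a connected Seifert surface. For each element of a finite generating set of $G'$, take a connected sum with $S^1\times S^2$ next to $F$, colour the circle factor by that element, and add a tube to $F$ along this circle. We obtain a coloured exterior $E$, which has the same class by Lemma \ref{L:beta}(1). The new surface $F$ is dual to $\pi_1E\to G/G'\cong\Z$, and $\rho(\pi_1F)=G'$.

Cut $E$ along $F$. The result is a connected cobordism from $F$ to $F$ which is a product along the boundary. It has a handle decomposition with $k$ handles of index $1$ followed by $k$ handles of index $2$, for some $k$. Let $S$ be the middle level. Then
\[
E=(V_-\cup_FV_+)\cup(S\times I),
\]
where each $V_\pm$ is a collar on one side of $F$ with $k$ $1$--handles attached. Loops in $V_\pm$ have colours in $G'=\rho(\pi_1F)$. By dragging the feet of the $1$--handles around $F$, we can therefore express each $V_\pm$ as a boundary connected sum of $F\times I$ with a trivially coloured handlebody of genus $k$. It follows that $V_-\cup_FV_+$ is the double of $V_+$ along $F$, and that its colouring factors through the folding map onto $V_+$.

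Identify this double with $(V_+\times\partial I)\cup(F\times I)$, and attach $V_+\times I$ along it to the upper end of $E\times I$. The colouring extends. We obtain a bordism over $BG$, which is a product along the boundary, from $E$ to a manifold $E_1$ in which the double has been replaced by $S\times I$. By Lemma \ref{L:beta}(1), $E_1$ has the same class as $E$.

Being the union of two copies of $S\times I$, the manifold $E_1$ fibres over the circle, and the fibres are bounded by longitudes. So $E_1$ is the exterior of a fibred knot $K_1$ in a closed manifold $M$. Since $\pi_1S\to\pi_1V_+$ is onto, we have $\rho(\pi_1S)=G'$.

\subsubsection{Step 2: Find a surgery link beside a fibre}

Let $N=S\times I\subset E_1$ be a thickened fibre. Both $N$ and the closure of its complement in $M$ are handlebodies. Choose a framed link $L\subset M$ with $M_L\cong S^3$, and isotope it into $N$.

The kernel of $\pi_1N\to\pi_1M$ is normally generated by the boundaries of meridian discs of the complementary handlebody. Since $\pi_1N$ is a normal subgroup of $\pi_1E_1$ and $\mu$ is trivial in $\pi_1M$, this kernel contains $x^{-1}x^\mu$ for every $x\in\pi_1N$. Its image under $\rho$ therefore contains $[G',\gen t]$. The latter subgroup is normal in $G=G'\gen t$, and $t$ is central in the quotient. As $t$ normally generates $G$, the quotient is cyclic, and so $[G',\gen t]=G'$. By Lemma \ref{L:move} with $\Gamma=G'$, we may assume that $L\subset N$ lies in $\ker\rho$.

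\subsubsection{Step 3: Return to $S^3$}

Shrink $S$ slightly, so that $N$ is a regular neighbourhood of it, and identify $K_1$ with $\partial S$. Apply Lemma \ref{L:page} to $L$, with all framings increased by one. We obtain the fibre surface $S\natural\Sigma$ of the fibred knot $K_2=K_1\#\partial\Sigma$ in $M$. Colour $K_2$ through the map onto $\pi_1E_1$ which abelianizes the group of $\partial\Sigma$. The crossing changes which untie the summand $\partial\Sigma$ are surgeries in the kernel, so $K_2$ has the same class as $K_1$ modulo $\tau$.

The colouring of $S\natural\Sigma$ is induced by collapsing $\Sigma$. As $\Sigma$ lies in a ball, this collapse is homotopic to the restriction of a deformation retraction $N\to S$. The link $L$ was moved onto $S\natural\Sigma$ by an isotopy in $N$, so it still lies in the kernel. Its framing is $-1$ relative to the fibre. Surgery along it therefore composes the monodromy with Dehn twists, and turns $K_2$ into a fibred knot in $M_L\cong S^3$. By Lemma \ref{L:beta}, this knot has class $\beta(K,\rho)$ modulo $\tau$.\qed

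\section{Metabelian groups}\label{S:metabelian}

\subsection{Setup}

Let $G$ be metabelian. Put $A=G'$, let $\phi$ be conjugation by $t$ on $A$, and let $G/A=\C_m$ be cyclic of order $m$, with $\C_0=\Z$. Then $A$ is a finitely generated $\Z[\phi^{\pm1}]$--module. We do not require it to be finitely generated as a group. Since $t$ normally generates $G$, the endomorphism $\phi-1$ is onto, and so it is bijective. It follows that $t^m=1$, that $G=\C_m\ltimes_\phi A$, and that $Z(t)=\gen t$.

The colour of the zero-framed longitude lies in $A\cap Z(t)=1$. So the zero surgery $M_0(K)$ is coloured, and it defines a class $[M_0(K)]\in H_3(G)$. Its map to $B\C_m$ factors through a circle, so this class lies in
\[
\bar H_3(G)=\ker\bigl(H_3(G)\to H_3(\C_m)\bigr)\cong H_3(G)/H_3(\C_m).
\]
We denote invariants and coinvariants by a superscript and a subscript $\phi$.

\subsection{The classification}

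\begin{thm}\label{T:metabelian}
For metabelian $G$, the map $(K,\rho)\mapsto[M_0(K)]$ is an isomorphism from the group of $\rho$--equivalence classes onto $\bar H_3(G)$. There is an exact sequence
\begin{equation}\label{E:LHS}
H_2\bigl(\C_m;{\textstyle\bigwedge^2}A\bigr)\to H_3(A)_\phi\to\bar H_3(G)\to H_1\bigl(\C_m;{\textstyle\bigwedge^2}A\bigr)\to0.
\end{equation}
The least unknotting number in each class is the least number of generators of $A$ as a $\Z[\phi^{\pm1}]$--module.
\end{thm}

\begin{proof}
The solid torus in which $\ell$ bounds a disc has class $(1,0)$, because $H_3(\Z)=0$. Comparing $E(K)$ with it by Lemma \ref{L:beta}(1) gives $\beta(K,\rho)=(1,[M_0(K)])$. The first assertion now follows from Theorem \ref{T:knots}.

Consider the Lyndon--Hochschild--Serre spectral sequence $E^2_{pq}=H_p(\C_m;H_q(A))$. The row $q=0$ survives and splits off, because the extension splits. The row $q=1$ vanishes, because $\phi-1$ acts on it both invertibly and as zero. Since $H_2(A)=\bigwedge^2A$, what remains in total degree $3$ is \eqref{E:LHS}.

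The conjugates of $t$ are the elements $ta$ with $a\in A$, and the normal closure of $[t,ta]$ is the submodule generated by $(\phi-1)a$. As $\phi-1$ is bijective, the last assertion follows from Theorem \ref{T:unknot}.
\end{proof}

\begin{rem}
The natural map $\bar H_3(G)\to H_3(G,\C_m)$ is an isomorphism, and it sends $[M_0(K)]$ to the relative fundamental class of $E(K)$. So for metabelian groups, $\rho$--equivalence coincides with $(G,\C_m)$--relative bordism. Together with Lemma \ref{L:kirby}, this proves the conjecture which \cite[Section 4.4]{Mos11} attributes to Litherland and Wallace.
\end{rem}

\begin{cor}\label{C:metabelian}\hfill
\begin{enumerate}
\item If $A=\Z/n$ and $\phi$ is multiplication by $\xi$, then the group of $\rho$--equivalence classes is cyclic of order $\gcd(n,\xi+1)$.
\item If $m>0$ and $A$ is finite of order prime to $m$, then the group of classes is $H_3(A)_\phi$. The class in $H_3(A)$ of the $m$--fold branched cyclic cover $X_m(K)$ is a complete invariant. Moreover, $\rho$--equivalence coincides with $\hat\rho$--equivalence if and only if $(\bigwedge^2A)^\phi=0$.
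\item If $A=(\Z/p)^r$ for a prime $p\nmid m$, and $\phi$ has eigenvalues $\xi_1,\dots,\xi_r\in\bar\F_p$, then the group of classes is $(\Z/p)^d$, where
\[
d=\#\{i\le j\mid\xi_i\xi_j=1\}+\#\{i<j<k\mid\xi_i\xi_j\xi_k=1\}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Here $\bigwedge^2A=0$. The group $H_3(A)\cong\Z/n$ is dual to $H^4(A)$, which is generated by the square of a generator of $H^2(A)$. So $\phi$ acts on it by $\xi^2$. The coinvariants have order $\gcd(n,\xi^2-1)$, and $\xi-1$ is a unit modulo $n$.

(2) The outer terms of \eqref{E:LHS} vanish, which gives the first claim. In particular, $\bar H_3(G)$ has order prime to $m$, so the transfer to $H_3(A)$ is injective on it. The transfer of $[M_0(K)]$ is the class of the $m$--fold cyclic cover of $M_0(K)$. This cover is obtained from $X_m(K)$ by surgery along the branch curve, whose colour is trivial. So the two manifolds have the same class.

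For the last claim, apply \eqref{E:LHS} to $\tilde G=\Z\ltimes_\phi A$. It shows that the number of $\hat\rho$--equivalence classes is $|H_3(A)_\phi|\cdot|(\bigwedge^2A)^\phi|$.

(3) By the K\"unneth formula, $H_2(A)$ and $H_3(A)$ are $\F_p$--vector spaces. The action of $\phi$ is semisimple, so by (2) we need the multiplicity of the eigenvalue $1$ on $H_3(A)$.

We claim that the eigenvalues on $H_3(A;\F_p)$ are the $\xi_i\xi_j\xi_k$ for $i<j<k$, and the $\xi_i\xi_j$ for all ordered pairs $(i,j)$. For odd $p$, this holds because $H^*(A;\F_p)$ is the tensor product of the exterior algebra on $A^*$ in degree $1$ and the symmetric algebra on $A^*$ in degree $2$. For $p=2$, the cohomology is the symmetric algebra on $A^*$ in degree $1$. This gives the $\xi_i\xi_j\xi_k$ and the $\xi_i^2\xi_j$, and squaring permutes the $\xi_i$.

By the universal coefficient theorem, the eigenvalues on $H_3(A)$ are found by removing those on $H_2(A)=\bigwedge^2A$, which are the $\xi_i\xi_j$ for $i>j$.
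\end{proof}

\begin{example}
For $D_{2n}$ we have $\xi=-1$, and we recover the $n$ classes of \cite{KM}. For $A_4$ the eigenvalues are the two primitive cube roots of unity, and we recover the two classes of \cite[Theorem 5]{Mos11}. For $\C_3\ltimes\Z/7$ with $\xi=2$, which \cite{Mos11} singles out as its simplest open case, there is one class. For the rank $3$ group $\C_7\ltimes(\Z/2)^3$ the eigenvalues are $\zeta,\zeta^2,\zeta^4$, with $\zeta$ a primitive seventh root of unity, and there are two classes.
\end{example}

\begin{rem}\label{R:correction}
Theorem 2 in the arXiv version of \cite{Mos11} states that a metacyclic group has at least as many classes as the order of $2(\xi^{-3}-1)$ in $\Z/n$. For $\C_4\ltimes\Z/5$ with $\xi=2$ this would give five classes, whereas Corollary \ref{C:metabelian} gives one. Theorem 3 of that paper conflicts with the corollary in the same way.

The difficulty can be seen without our results. The lower bound is derived from the coloured untying invariant $\mathrm{cu}=\langle a\smile b(a),[X_m(K)]\rangle$, where $a\in H^1(X_m(K);\Z/n)$ is given by the colouring and $b$ is the Bockstein homomorphism. A generator of the deck group preserves the fundamental class and multiplies $a$ by $\xi$. Hence $\mathrm{cu}=\xi^2\,\mathrm{cu}$. So $\mathrm{cu}$ takes at most $\gcd(n,\xi+1)$ values, and it vanishes identically in the example.
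\end{rem}

\section{$S_4$--coloured and $A_5$--coloured knots}\label{S:rotation}

The normal generators of $S_4$ are the transpositions and the $4$--cycles. Every nontrivial element normally generates $A_5$.

\begin{thm}\label{T:rotation}
The $\rho$--equivalence classes of $S_4$--coloured and of $A_5$--coloured knots form the following groups.
\[
\begin{array}{c|cc|ccc}
G&\multicolumn{2}{c|}{S_4}&\multicolumn{3}{c}{A_5}\\ \hline
\text{order of }t&2&4&2&3&5\\
\text{classes}&\Z/12&\Z/6&\Z/15&\Z/10&\Z/6
\end{array}
\]
Each class contains a fibred knot and a knot of unknotting number one.
\end{thm}

\begin{proof}
Regard $G$ as the rotation group of the cube or of the icosahedron. If $t$ has order greater than $2$, then $Z(t)=\gen t$. Otherwise $Z(t)$ is a Klein four-group, and any $\lambda\in Z(t)-\gen t$ is a half turn about an axis perpendicular to that of $t$. Lifts of $t$ and $\lambda$ to $SU(2)$ anticommute. So the class in $H^2(G;\Z/2)$ of the extension pulled back from $SU(2)\to SO(3)$ is nonzero on $\theta_t(\lambda)$. In all cases $Z(t)/\gen t\to H_2(G)$ is injective, and by Theorem \ref{T:knots} the group of classes is $H_3(G)/\iota_*H_3(\gen t)$.

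The first Pontryagin class of the representation $G\subset SO(3)$ restricts to the square of a generator of $H^2(\gen t)$, which generates $H^4(\gen t)$. For finite groups $H^4$ is naturally dual to $H_3$, so $\iota_*$ is injective.

It is known that $H_3(S_4)\cong\Z/2\oplus\Z/12$ \cite{Tho} and that $H_3(A_5)\cong\Z/30$ (see \textit{e.g.} \cite{AM}). This determines the order of each quotient, and it determines the quotient itself except for a transposition in $S_4$. In that case the sign homomorphism splits $\iota_*$, so the quotient is $\Z/12$.

In each case, some $[t,t^g]$ normally generates $G'$. For $A_5$, take any conjugate which does not commute with $t$. For $S_4$, take a conjugate whose image in $S_3$ differs from that of $t$, so that the commutator is a $3$--cycle. Now apply Theorems \ref{T:unknot} and \ref{T:fibred}.
\end{proof}

\section{Additional questions}\label{S:questions}

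\begin{enumerate}
\item Theorems \ref{T:unknot} and \ref{T:fibred} produce different base-knots. When $G'$ is finitely generated, does each class contain a fibred knot of unknotting number $u(G,t)$?
\item Our proofs pass through bordism and Kirby's theorem, and give no bound on the number of twist moves. Is there a direct diagrammatic procedure for all finite groups, like that of \cite{KM}?
\item Proposition \ref{P:bordism} classifies framed based coloured links in all closed $3$--manifolds up to surgery in $\ker\rho$. What is the classification up to twist moves inside a fixed $3$--manifold other than $S^3$?
\end{enumerate}

\end{document}
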